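\documentclass[a4paper,10pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rem}[dfn]{Remark}
\theoremstyle{plain}
\newtheorem{fact}[dfn]{Fact}
\newtheorem{tm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{clm}{Claim}

\newcommand{\RR}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\om}{\omega}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\Coll}{\mathrm{Col}}
\newcommand{\Tt}{\mathcal T}
\newcommand{\Jj}{\mathcal J}
\newcommand{\ins}{\trianglelefteq}
\newcommand{\pins}{\triangleleft}
\newcommand{\sats}{\models}
\newcommand{\sub}{\subseteq}
\newcommand{\rest}{\!\upharpoonright\!}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\crit}{\mathrm{cr}}
\newcommand{\tu}{\textup}

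\begin{document}
\title{Mouse witnesses and $M_1^\#$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Work in ZFC. We show that if every true $\Pi^1_3$ statement about a real is witnessed by a mouse with a Woodin cardinal, then $M_1^\#(x)$ exists and is $\om_1$-iterable for every real $x$. This answers a question of Schlutzenberg, and makes the witnessing of $\Pi^1_3$ by mice equivalent to $\boldsymbol{\Delta}^1_2$-determinacy. Given sharps for reals, the implication holds one real at a time, and a single $\Pi^1_3$ formula suffices as a test.

We prove the corresponding equivalence at every odd level of the projective hierarchy from the third on, for arbitrary first order notions of witness. We also show that the conclusion cannot be improved to $(\om_1+1)$-iterability, even when all the witnesses are fully iterable.
\end{abstract}

\tableofcontents

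\section{Introduction}

Work in ZFC. Our premice are those of Mitchell and Steel \cite{fsit,outline}, built over a real. Unless otherwise stated, \emph{iterable} means $(\om,\om_1)$-iterable; that is, there is a strategy for normal trees of countable length. An \emph{$\om$-premouse} is a sound premouse which projects to $\om$, and an \emph{$\om$-mouse} is an iterable one. We say that \emph{$M_n^\#(x)$ exists} iff some $\om$-mouse over $x$ is not $n$-small, although all of its proper segments are.

By work of Woodin, when $M_1^\#(x)$ exists, each true $\Pi^1_3$ statement about $x$ is certified by a countable initial segment of $M_1(x)$. Write a given $\Pi^1_3$ formula in the normal form
\begin{equation}\label{eqn:normal_form}
 \varphi(x)\iff\forall^\RR y\ \exists^\RR z\ \big[U_{x,y,z}\text{ is wellfounded}\big],
\end{equation}
where $U$ is a recursive tree on $\om^4$ and $U_{x,y,z}$ is its section at $(x,y,z)$.

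\begin{dfn}\label{dfn:witness}
A \emph{$\varphi(x)$-prewitness} is a countable passive $x$-premouse $N\sats\ZF^-$ for which there is $\delta<\OR^N$ such that $N$ satisfies:
\begin{enumerate}[label=--]
\item $\delta$ is Woodin, and
\item the extender algebra $\BB_\delta$ forces that there are a real $z$ and a rank function on $U_{x,\dot y,z}$, where $\dot y$ names the generic real.
\end{enumerate}
A \emph{$\varphi(x)$-witness} is an iterable $\varphi(x)$-prewitness. Following \cite[Definition 2.13]{mouse_scales}, we say that \emph{$\Pi^1_3$ is witnessed by mice} iff for all $\Pi^1_3$ formulas $\varphi$ and all reals $x$, $\varphi(x)$ holds exactly when there is a $\varphi(x)$-witness.\footnote{The precise way in which the forcing statement is phrased will not matter; see Remark \ref{rem:variants}.}
\end{dfn}

Witnesses are used in Schlutzenberg's construction of scales on $\Pi^1_3$ sets without games \cite{mouse_scales}. He notes that $\Pi^1_3$ is witnessed by mice if $M_1^\#(x)$ exists for every real $x$, and leaves open whether the converse holds \cite[Remark 2.14]{mouse_scales}. Each individual witness falls well short of $M_1^\#(x)$: a minimal one is pointwise definable, and so its Woodin cardinal is collapsed just after its top. The question is whether one can have all of these mice without having $M_1^\#(x)$. We show that one cannot.

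\begin{tm}\label{tm:global}
The following are equivalent:
\begin{enumerate}[label=\tu{(}\roman*\tu{)}]
\item\label{item:witnessed} $\Pi^1_3$ is witnessed by mice.
\item\label{item:complete} For all $\Pi^1_3$ formulas $\varphi$ and reals $x$, if $\varphi(x)$ holds then there is a $\varphi(x)$-witness.
\item\label{item:M_1} $M_1^\#(x)$ exists for every real $x$.
\item\label{item:det} $\boldsymbol{\Delta}^1_2$-determinacy holds.
\end{enumerate}
\end{tm}

(The new implication is \ref{item:complete} $\Rightarrow$ \ref{item:M_1}. The equivalence of \ref{item:M_1} and \ref{item:det} comes from theorems of Martin and Woodin; see \cite{neeman,msw}.)

This will follow from a sharper statement, in which witnesses are demanded for just one real and one formula.

\begin{tm}\label{tm:local}
There is a $\Pi^1_3$ formula $\gamma$ with the following property. Suppose that every real has a sharp, and let $x\in\RR$. Then:
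\begin{enumerate}[label=--]
\item if $M_1^\#(x)$ does not exist, then $\gamma(x)$ is true and has no witness, and
\item if $M_1^\#(x)$ exists, then $\gamma(x)$ is false.
\end{enumerate}
Consequently, $M_1^\#(x)$ exists iff every true $\Pi^1_3$ statement about $x$ has a witness.
\end{tm}

The closest earlier results known to us are the reversals of Steel and Hjorth. Steel \cite[\S7]{cmip} derived $\Delta^1_2$-determinacy from sharps together with $\Sigma^1_3(x)$-separation for all reals $x$, and Hjorth \cite{hjorth} derived it from Wadge comparability of the $\boldsymbol{\Pi}^1_2$ sets. Both arguments use the hypothesis at all reals in order to reach the setting in which the core model is known to be $\Sigma^1_3$-correct. Our argument makes no use of the correctness of $K$, and this is what allows it to be localized to a single real.

The proof is short. Inside $M_1$, the $\Pi^1_3$ truth of $V$ is expressed by a $\Sigma^1_3$ formula, namely ``there is a $\Pi^1_2$-iterable prewitness''. This is a form of the Spector--Gandy theorem of $Q$-theory \cite{qtheory}, and is one half of what is called \emph{anti-correctness} in \cite[\S1]{ladder}. The same formula cannot express $\Pi^1_3$ truth in $V$, since $\Pi^1_3\not\sub\Sigma^1_3$. So if all truths have witnesses, some $\Pi^1_2$-iterable prewitness must fail to be iterable. Such a failure produces an inner model with a countable Woodin cardinal, and a theorem of Woodin converts that model into $M_1^\#(x)$. The formula $\gamma$ is the G\"odel sentence for this situation. The notion of $\Pi^1_2$-iterability, and its sufficiency below a Woodin cardinal, are due to Martin and Steel \cite{trees,projwo,cmip}.

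Neither the shape of the witnesses nor the level $\Pi^1_3$ is essential here.

\begin{dfn}\label{dfn:enumerable}
Let $x\in\RR$. A set $A\sub\om$ is \emph{mouse-enumerable over $x$} iff there is a formula $\theta$ of the language of $x$-premice such that for all $k<\om$,
\[ k\in A\iff\text{there is an }\om\text{-mouse }P\text{ over }x\text{ with }P\sats\theta(k).\]
\end{dfn}

There is no smallness restriction on $P$ in this definition.

\begin{tm}\label{tm:higher}
Let $1\leq n<\om$. The following are equivalent:
\begin{enumerate}[label=\tu{(}\roman*\tu{)}]
\item\label{item:higher_M} $M_{2n-1}^\#(x)$ exists for every real $x$.
\item\label{item:higher_enum} For every real $x$, every $\Pi^1_{2n+1}(x)$ subset of $\om$ is mouse-enumerable over $x$.
\end{enumerate}
Moreover, if $M_{2n-2}^\#(y)$ exists for every real $y$, then the implication from \ref{item:higher_enum} to \ref{item:higher_M} holds separately for each real $x$.
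\end{tm}

For $n>1$ the proof relies on Zhu's extension \cite{zhu} of the theorem of Woodin just mentioned.

Lastly, in \S\ref{sec:omega_1} we show that the iterability obtained in Theorem \ref{tm:global} is the best possible. So the question would have a negative answer in ZFC if it were read with $(\om_1+1)$-iterability throughout.

\begin{tm}\label{tm:omega_1}
Suppose that $M_1^\#(y)$ exists and is fully iterable for every real $y$. Then there is an inner model of $\ZFC$ in which:
\begin{enumerate}[label=--]
\item every real has a sharp,
\item every true $\Pi^1_3$ statement about a real has a fully iterable witness, and
\item for every real $x$, $M_1^\#(x)$ exists but is not $(\om,\om_1+1)$-iterable.
\end{enumerate}
\end{tm}

\section{From witnesses to Woodin cardinals}

\subsection{Q-structures and $\Pi^1_2$-iterability}

All iteration trees are normal. In a \emph{putative} tree the last model, if there is one, is allowed to be illfounded. For $\Tt$ of limit length, $M(\Tt)$ is the common part model and $\delta(\Tt)$ is its height. When $R$ may be illfounded, $Q\ins R$ means that either $Q=R$, or $Q$ is a proper segment of $R$ belonging to its wellfounded part.

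We will use the following standard observation several times:
\begin{equation}\label{eqn:small}
\text{if }M_n^\#(x)\text{ does not exist, then every }\om\text{-mouse over }x\text{ is }n\text{-small.}
\end{equation}
For given a counterexample, take its least segment which is not $n$-small, and collapse the $\Sigma_1$-hull of $\emptyset$ in that segment. The result is iterable by copying, and is $M_n^\#(x)$.

\begin{dfn}\label{dfn:Q}
Let $\Tt$ be a tree of limit length on an $\om$-premouse, and let $M=M(\Tt)$ and $\delta=\delta(\Tt)$. Say that a structure $Q$ extending $M$ \emph{kills} $\delta$ iff there is a set definable from parameters over $Q$ which is either a bounded subset of $\delta$ not in $M$, or a counterexample to the Woodinness of $\delta$ via extenders on the sequence of $M$. We let $Q(\Tt)$ be the least $\Jj_\alpha(M)$ which kills $\delta$, if there is one. Here $\Jj_0(M)=M$.

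A putative tree $\Tt$ is \emph{$Q$-guided} iff for every limit $\lambda<\lh(\Tt)$, $Q(\Tt\rest\lambda)$ exists and $Q(\Tt\rest\lambda)\ins M^\Tt_\lambda$.
\end{dfn}

If $\Tt$ is countable and $Q(\Tt)$ exists, then $Q(\Tt)$ is countable, by condensation. If $Q(\Tt)$ does not exist, then $L[M(\Tt)]\sats\ZFC+$ ``$\delta(\Tt)$ is Woodin''.

The next fact is the branch uniqueness theorem of \cite{trees}, in its fine structural form; see \cite[\S6]{fsit} and \cite[\S6]{outline}.

\begin{fact}\label{fact:unique}
Let $\Tt$ be a tree of limit length on an $\om$-premouse. Let $Q$ be a premouse extending $M(\Tt)$ which kills $\delta(\Tt)$, no proper segment of which does so. Then at most one cofinal branch $b$ of $\Tt$ satisfies $Q\ins M^\Tt_b$.
\end{fact}

\begin{lem}\label{lem:guided}
Let $P$ be a $1$-small $\om$-premouse, let $\Tt$ be a tree on $P$ of limit length, and let $c$ be a cofinal wellfounded branch of $\Tt$. Then $Q(\Tt)$ exists, and $c$ is the unique cofinal branch $b$ with $Q(\Tt)\ins M^\Tt_b$. Moreover, $c$ belongs to every inner model of $\ZFC$ which contains $\Tt$.
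\end{lem}
\begin{proof}
Let $\delta=\delta(\Tt)$. The model $M^\Tt_c$ projects strictly below $\delta$. Indeed, it projects to $\om$ if $c$ does not drop in model, and otherwise it projects to or below the critical point of the extender applied at the last drop in model or degree. So there is a least $Q\ins M^\Tt_c$ extending $M(\Tt)$ which kills $\delta$.

Suppose that some $R\ins Q$ of height $>\delta$ is active, with extender $E$. Then $\delta$ is Woodin in $R$. If $\crit(E)>\delta$, this contradicts $1$-smallness directly. If $\crit(E)\leq\delta$, then $E$ reflects a Woodin cardinal below $\crit(E)$, which again contradicts $1$-smallness. So $Q$ is a level of $L[M(\Tt)]$, and hence $Q=Q(\Tt)$. Uniqueness is by Fact \ref{fact:unique}.

Now let $W$ be an inner model with $\Tt\in W$, so $Q\in W$. Let $g$ be $(V,\Coll(\om,\eta))$-generic, for some $\eta$ at least the size of $\Tt$ and $Q$. The existence of a cofinal $b$ with $Q\ins M^\Tt_b$ is $\Sigma^1_1$ in a code for $(\Tt,Q)$, so there is such a $b\in W[g]$. By Fact \ref{fact:unique} in $V[g]$, $b=c$. As $g$ was arbitrary, $c\in W$.
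\end{proof}

\begin{dfn}\label{dfn:Pi12}
An $\om$-premouse $P$ is \emph{$\Pi^1_2$-iterable} iff for every countable putative $Q$-guided tree $\Tt$ on $P$:
\begin{enumerate}[label=(\alph*)]
\item\label{item:last} if $\Tt$ has a last model, then that model is wellfounded, and
\item\label{item:branch} if $\Tt$ has limit length and $Q(\Tt)$ exists, then $\Tt$ has a cofinal branch $b$ with $Q(\Tt)\ins M^\Tt_b$.
\end{enumerate}
\end{dfn}

\begin{lem}\label{lem:Pi12}
Let $x\in\RR$.
\begin{enumerate}
\item\label{item:complexity} The set of reals coding $\Pi^1_2$-iterable $\om$-premice over $x$ is $\Pi^1_2(x)$, uniformly in $x$.
\item\label{item:it_implies} Every $1$-small $\om$-mouse over $x$ is $\Pi^1_2$-iterable.
\item\label{item:fake} If some $\om$-premouse over $x$ is $\Pi^1_2$-iterable but not iterable, then there is a countable $x$-premouse $M$ such that $L[M]\sats\ZFC+$ ``$\OR^M$ is Woodin''.
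\end{enumerate}
\end{lem}
\begin{proof}
Part \ref{item:complexity}: Coding an $\om$-premouse over $x$ is a $\Pi^1_1(x)$ condition. The relation ``$Q=Q(\Tt)$'' is $\Pi^1_1$ in the codes, as it consists of the wellfoundedness of $Q$ and a Borel condition. The relation $Q\ins R$ between coded structures is $\Sigma^1_1$, witnessed by an isomorphism. In Definition \ref{dfn:Pi12}, quantify universally over codes for $\Tt$, for the structures $Q(\Tt\rest\lambda)$, and for the isomorphisms which show that $\Tt$ is $Q$-guided; in clause \ref{item:branch} quantify universally over a code for $Q(\Tt)$ as well. The hypothesis of each clause is then $\Pi^1_1$. The conclusion of \ref{item:last} is $\Pi^1_1$, and that of \ref{item:branch} is $\Sigma^1_1$. So the whole statement is $\Pi^1_2$.

Part \ref{item:it_implies}: Let $\Sigma$ be a strategy for the mouse. By Lemma \ref{lem:guided} and induction on length, every countable putative $Q$-guided tree follows $\Sigma$. This gives \ref{item:last}, and the same lemma shows that $b=\Sigma(\Tt)$ satisfies \ref{item:branch}.

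Part \ref{item:fake}: Suppose there is no such $M$, and let $P$ be $\Pi^1_2$-iterable. Then $Q(\Tt)$ exists for every countable tree $\Tt$ on $P$ of limit length. Let player II respond to each $Q$-guided such $\Tt$ with a branch given by \ref{item:branch}. Every position reached in this way is $Q$-guided, so all of its models are wellfounded by \ref{item:last}. Thus $P$ is iterable.
\end{proof}

The following is the one deep result on which we rely. It is stated in the references for $x=\emptyset$, and relativizes to any real.

\begin{fact}[Woodin; see \cite{hod} and {\cite[Theorem 1.1]{zhu}}]\label{fact:woodin}
Suppose that every real has a sharp. Let $x\in\RR$, and suppose that there is a transitive $M\in\HC$ with $x\in M$ and $L[M]\sats\ZFC+$ ``there is a Woodin cardinal''. Then $M_1^\#(x)$ exists.
\end{fact}

\subsection{Witnesses}

The three lemmas of this subsection are known; compare \cite[\S2]{mouse_scales}. We include proofs, because we must be sure that the first two do not need $M_1^\#(x)$.

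\begin{lem}\label{lem:om-mouse}
If there is a $\varphi(x)$-witness $N$, then there is a $\varphi(x)$-prewitness $\bar N\in L[N]$ such that $\Jj(\bar N)$ is an $\om$-mouse. If $N$ is $1$-small, or is fully iterable, then the same holds of $\Jj(\bar N)$.
\end{lem}
\begin{proof}
Segments of iterable premice are iterable, so we may assume that no proper segment of $N$ is a $\varphi(x)$-prewitness. Let $\bar N$ be the transitive collapse of the set of definable elements of $N$. By elementarity $\bar N$ is a prewitness, no proper segment of which is one. It is iterable by copying.

Let $P=\Jj(\bar N)$. As $\bar N\sats\ZF^-$, it is $\om$-sound, so $P$ is a premouse. Since $\bar N$ is the least prewitness in $P$, it is $\Sigma_1$-definable over $P$. Since $\bar N$ is also pointwise definable, $P$ is the $\Sigma_1$-hull of $\emptyset$ in itself. So $P$ is sound and $\rho_1^P=\om$.

Finally, the subsets of $\bar N$ in $P$ are those definable from parameters over $\bar N$. By replacement in $\bar N$, each function in $P$ from an element of $\bar N$ into $\bar N$ therefore lies in $\bar N$. So trees on $P$ correspond exactly to trees on $\bar N$: a nondropping iterate $N'$ of $\bar N$ corresponds to $\Jj(N')$, and the dropping iterates are identical. Hence $P$ is as iterable as $\bar N$ is.
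\end{proof}

\begin{lem}\label{lem:sound}
Suppose that every real has a sharp. If there is a $1$-small $\varphi(x)$-witness, then $\varphi(x)$ holds.
\end{lem}
\begin{proof}
By Lemma \ref{lem:om-mouse}, fix a $1$-small $\om$-mouse $P=\Jj(N)$, where $N$ is a $\varphi(x)$-prewitness with Woodin cardinal $\delta$. Let $y\in\RR$. Using a strategy for $P$, run Woodin's genericity iteration $\Tt$ for $y$ and $\BB_\delta^N$, as in \cite[\S7]{outline}.

Let $\theta=\om_1^{L[P,y]}$. Then $P$ is countable in $L[P,y]$, and $\theta<\om_1$ because sharps exist. By Lemma \ref{lem:guided}, the branches of $\Tt$ are determined by the structures $Q(\Tt\rest\lambda)$, and the construction of $\Tt$ can be carried out in $L[P,y]$. If it reached length $\theta+1$, we would have $\Tt\rest(\theta+1)\in L[P,y]$. This contradicts the termination of genericity iterations, applied in $L[P,y]$.

So $y$ is generic for the image of $\BB_\delta^N$ over a wellfounded nondropping iterate $N'$ of $N$. By elementarity, $N'[y]$ contains a real $z$ and a rank function on $U_{x,y,z}$. Therefore $U_{x,y,z}$ is wellfounded. As $y$ was arbitrary, $\varphi(x)$ holds by (\ref{eqn:normal_form}).
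\end{proof}

\begin{lem}\label{lem:complete}
If $M_1^\#(x)$ exists and $\varphi(x)$ holds, then some proper segment of $M_1^\#(x)$ is a $\varphi(x)$-witness.
\end{lem}
\begin{proof}
Let $\delta$ be the Woodin cardinal of $M_1(x)$ and let $N=M_1(x)|\delta^{++M_1(x)}$, so $N\pins M_1^\#(x)$. Let $g\in V$ be $(N,\BB_\delta)$-generic, with generic real $y$. Then $g$ is also generic over $M_1(x)$. By $\varphi(x)$ and Shoenfield absoluteness, $M_1(x)[g]$ contains a real $z$ such that $U_{x,y,z}$ is wellfounded. This $z$ and the rank function on $U_{x,y,z}$ are hereditarily countable in $M_1(x)[g]$, and so belong to $N[g]$. Since $N$ is countable, every condition lies in some such $g$. So $N$ is a prewitness, and it is iterable.
\end{proof}

\subsection{The converse for $\Pi^1_3$}

\begin{proof}[Proof of Theorem \ref{tm:local}]
Let $\langle\varphi_e(k,v)\rangle_{e<\om}$ be a standard enumeration of the $\Pi^1_3$ formulas in normal form, with a number variable $k$ and a real variable $v$. Let $S(e,x)$ be the statement
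\begin{quote}
there is a $1$-small, $\Pi^1_2$-iterable $\om$-premouse over $x$, some proper segment of which is a $\varphi_e(e,x)$-prewitness.
\end{quote}
Being a $\varphi_e(e,x)$-prewitness is first order, by a formula depending recursively on $e$. So by Lemma \ref{lem:Pi12}(\ref{item:complexity}), $S$ is a $\Sigma^1_3$ relation. Fix $d$ such that $\varphi_d(e,x)\Leftrightarrow\neg S(e,x)$ for all $e,x$, and let $\gamma(v)$ be $\varphi_d(d,v)$. Then for every real $x$,
\begin{equation}\label{eqn:gamma}
\gamma(x)\iff
\begin{array}{l}
\text{no }1\text{-small, }\Pi^1_2\text{-iterable }\om\text{-premouse over }x\\
\text{has a }\gamma(x)\text{-prewitness as a proper segment.}
\end{array}
\end{equation}

Now assume that every real has a sharp. Suppose first that $M_1^\#(x)$ does not exist.

\begin{clm}\label{clm:true}
$\gamma(x)$ holds.
\end{clm}
\begin{proof}
Suppose not. By (\ref{eqn:gamma}), there are a $1$-small, $\Pi^1_2$-iterable $\om$-premouse $P$ over $x$ and a $\gamma(x)$-prewitness $N\pins P$. If $P$ were not iterable, then Lemma \ref{lem:Pi12}(\ref{item:fake}) and Fact \ref{fact:woodin} would yield $M_1^\#(x)$. So $P$ is iterable, and $N$ is a $1$-small $\gamma(x)$-witness. By Lemma \ref{lem:sound}, $\gamma(x)$ holds after all.
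\end{proof}

\begin{clm}
There is no $\gamma(x)$-witness.
\end{clm}
\begin{proof}
Otherwise Lemma \ref{lem:om-mouse} gives an $\om$-mouse $P=\Jj(\bar N)$, where $\bar N$ is a $\gamma(x)$-prewitness. By (\ref{eqn:small}), $P$ is $1$-small, and by Lemma \ref{lem:Pi12}(\ref{item:it_implies}), it is $\Pi^1_2$-iterable. So $\gamma(x)$ fails by (\ref{eqn:gamma}), contradicting Claim \ref{clm:true}.
\end{proof}

Suppose next that $M_1^\#(x)$ exists. If $\gamma(x)$ held, then by Lemma \ref{lem:complete} there would be a $1$-small $\gamma(x)$-witness. Lemmas \ref{lem:om-mouse} and \ref{lem:Pi12}(\ref{item:it_implies}) would then contradict (\ref{eqn:gamma}). So $\gamma(x)$ is false.

The last assertion of the theorem follows from the two claims and Lemma \ref{lem:complete}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:global}]
The implication \ref{item:witnessed} $\Rightarrow$ \ref{item:complete} is trivial, \ref{item:M_1} $\Rightarrow$ \ref{item:witnessed} is in \cite[Remark 2.14]{mouse_scales}, and \ref{item:M_1} $\Leftrightarrow$ \ref{item:det} was cited in the introduction.

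So assume \ref{item:complete}. Applying it to a trivially true formula, we see that over each real $y$ there is an iterable premouse with a Woodin cardinal. That premouse has an active segment, all of whose countable linear iterates are wellfounded. Hence $y^\#$ exists. Now \ref{item:M_1} follows from Theorem \ref{tm:local}.
\end{proof}

\subsection{The converse for $\Pi^1_{2n+1}$}

We use the following standard results on mice with finitely many Woodin cardinals. They are from \cite{projwo}; for their development from $\om_1$-iterability see \cite[\S2]{msw}. Here $X$ ranges over countable transitive self-wellordered sets, and $M_0(X)=L(X)$.

\begin{fact}\label{fact:steel}
Let $j<\om$, and suppose that $M_j^\#(y)$ exists for every real $y$. Then:
\begin{enumerate}
\item\label{item:graph} The relation ``$R=M_j^\#(X)$'' is $\Pi^1_{j+2}$ in the codes.
\item\label{item:line_up} Every iterable, $j$-small, sound $X$-premouse which projects to $X$ is an initial segment of $M_j(X)$.
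\item\label{item:even} If $j$ is even, then the relation ``$Q\pins M_j(X)$ and $Q$ projects to $X$'' is $\Pi^1_{j+1}$ in the codes.
\item\label{item:odd} If $j$ is odd, then for every $\Pi^1_{j+2}$ formula $\varphi$ there is a $\Sigma_1$ formula $\psi$ of the language of passive premice such that for all $k<\om$ and $x\in\RR$, we have $\varphi(k,x)$ iff $M_j(x)\sats\psi(k,x)$.\footnote{This part is due to Woodin. It is stated in this form, for $x=\emptyset$, in \cite[\S1]{ladder}.}
\end{enumerate}
\end{fact}

We also need the higher analogue of Fact \ref{fact:woodin}, again relativized to a real.

\begin{fact}[Zhu {\cite[Theorem 1.1]{zhu}}]\label{fact:zhu}
Let $j$ be even, and suppose that $M_j^\#(y)$ exists for every real $y$.\footnote{In \cite{zhu} this hypothesis is phrased with iterability for countable stacks. Either version is equivalent to $\boldsymbol{\Pi}^1_{j+1}$-determinacy; see \cite{neeman,msw}.} Let $x\in\RR$, and suppose that there is a transitive $N\in\HC$ with $x\in N$ and $L[N]\sats\ZFC+$ ``there are $j+1$ Woodin cardinals''. Then $M_{j+1}^\#(x)$ exists.
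\end{fact}

\begin{lem}\label{lem:complexity_of_mice}
Let $j<\om$, and suppose that $M_j^\#(y)$ exists for every real $y$. Let $x$ be a real for which $M_{j+1}^\#(x)$ does not exist. Then the set of reals coding $\om$-mice over $x$ is $\Pi^1_{j+3}(x)$. If $j$ is even, it is $\Pi^1_{j+2}(x)$.
\end{lem}
\begin{proof}
By (\ref{eqn:small}), we need only consider $(j+1)$-small $\om$-premice $P$ over $x$. For a countable tree $\Tt$ on $P$ of limit length, let $Q_j(\Tt)$ be the least initial segment of $M_j(M(\Tt))$ which kills $\delta(\Tt)$, if there is one. No earlier segment adds a bounded subset of $\delta(\Tt)$, so we may regard $Q_j(\Tt)$ as an $x$-premouse extending $M(\Tt)$. It projects to $\delta(\Tt)$ or below. So its existence and its value can be read off $M_j^\#(M(\Tt))$. Define \emph{$Q_j$-guided} by analogy with Definition \ref{dfn:Q}.

\begin{clm}\label{clm:criterion}
$P$ is iterable iff for every countable putative $Q_j$-guided tree $\Tt$ on $P$:
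\begin{enumerate}[label=\tu{(}\alph*\tu{)}]
\item\label{item:j_last} if $\Tt$ has a last model, then that model is wellfounded,
\item\label{item:j_exists} if $\Tt$ has limit length, then $Q_j(\Tt)$ exists, and
\item\label{item:j_branch} if $\Tt$ has limit length and $Q_j(\Tt)$ exists, then $\Tt$ has a cofinal branch $b$ with $Q_j(\Tt)\ins M^\Tt_b$.
\end{enumerate}
\end{clm}
\begin{proof}
If these conditions hold, then choosing branches by \ref{item:j_branch} is a strategy for $P$.

Conversely, let $\Sigma$ be a strategy for $P$. Let $\Tt$ follow $\Sigma$ and have countable limit length, and let $c=\Sigma(\Tt)$ and $\delta=\delta(\Tt)$. As in Lemma \ref{lem:guided}, there is a least $Q\ins M^\Tt_c$ extending $M(\Tt)$ which kills $\delta$. If $Q=M(\Tt)$, then $Q=Q_j(\Tt)$. Otherwise $\delta$ is Woodin in $Q$. Since $Q$ is $(j+1)$-small, no extender of $Q$ overlaps $\delta$, and $Q$ is $j$-small above $\delta$. Also $Q$ is $\delta$-sound: either it is a proper segment of $M^\Tt_c$, or it is $M^\Tt_c$ itself, which is $\delta$-sound because $P$ is an $\om$-premouse. Finally, $\Sigma$ induces a strategy for $Q$ above $\delta$. So Fact \ref{fact:steel}(\ref{item:line_up}) applies to $Q$, regarded as an $M(\Tt)$-premouse, and gives $Q=Q_j(\Tt)$.

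By Fact \ref{fact:unique} and induction on length, every countable putative $Q_j$-guided tree now follows $\Sigma$, and the three conditions follow.
\end{proof}

To express the criterion in Claim \ref{clm:criterion}, quantify universally over $\Tt$ and over the sequence of structures $M_j^\#(M(\Tt\rest\lambda))$, for limit $\lambda\leq\lh(\Tt)$. By Fact \ref{fact:steel}(\ref{item:graph}), the hypothesis that this sequence is correct is $\Pi^1_{j+2}$. Given the sequence, the rest is a Boolean combination of $\Sigma^1_1$ statements. So the criterion is $\Pi^1_{j+3}$.

Now let $j$ be even. Suppose that $Q_j(\Tt)$ fails to exist for some countable tree $\Tt$ on $P$ of limit length. Then $\delta(\Tt)$ is Woodin in $M_j(M(\Tt))$, which has $j$ further Woodin cardinals. This model is $L[N]$, where $N$ is its initial segment up to its largest Woodin cardinal. Moreover, $N$ is countable, since $M_j^\#(M(\Tt))$ is. So $M_{j+1}^\#(x)$ exists by Fact \ref{fact:zhu}, a contradiction.

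Thus \ref{item:j_exists} holds automatically and can be omitted. To express \ref{item:j_last} and \ref{item:j_branch}, we quantify universally over the structures $Q_j(\Tt\rest\lambda)$ themselves, as in Lemma \ref{lem:Pi12}(\ref{item:complexity}). By Fact \ref{fact:steel}(\ref{item:even}), the hypothesis that they are correct is $\Pi^1_{j+1}$. So the criterion is $\Pi^1_{j+2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:higher}]
\ref{item:higher_M} $\Rightarrow$ \ref{item:higher_enum}: Let $j=2n-1$, let $\varphi$ be $\Pi^1_{2n+1}$, and take $\psi$ as in Fact \ref{fact:steel}(\ref{item:odd}). Let $\theta(k)$ say ``I am $j$-small and $\psi(k,x)$ holds''. If $M_j(x)\sats\psi(k,x)$, then by condensation this already holds in some segment which is an $\om$-mouse. Conversely, an $\om$-mouse over $x$ satisfying $\theta(k)$ is a segment of $M_j(x)$ by Fact \ref{fact:steel}(\ref{item:line_up}), and $\psi$ persists upward. So $\theta$ enumerates $\{k\mid\varphi(k,x)\}$.

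\ref{item:higher_enum} $\Rightarrow$ \ref{item:higher_M}: We show by induction on $i\leq 2n-1$ that $M_i^\#(x)$ exists for every real $x$. Suppose that this holds below $i$, and that $M_i^\#(x)$ does not exist. Then the set of reals coding $\om$-mice over $x$ is:
\begin{enumerate}[label=--]
\item $\Pi^1_1(x)$ if $i=0$, since by (\ref{eqn:small}) these mice are just levels of $L[x]$,
\item $\Pi^1_{i+2}(x)$ if $0<i\leq 2n-2$, by the first bound in Lemma \ref{lem:complexity_of_mice}, and
\item $\Pi^1_{2n}(x)$ if $i=2n-1$, by the second bound in Lemma \ref{lem:complexity_of_mice}.
\end{enumerate}
In each case it is $\Pi^1_{2n}(x)$. So every set which is mouse-enumerable over $x$ is $\Sigma^1_{2n+1}(x)$. But the complete $\Pi^1_{2n+1}(x)$ subset of $\om$ is not $\Sigma^1_{2n+1}(x)$, so \ref{item:higher_enum} fails at $x$.

The case $i=2n-1$ used \ref{item:higher_enum} only at the real $x$, which gives the ``moreover'' clause.
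\end{proof}

\begin{rem}\label{rem:variants}
Suppose that in Definition \ref{dfn:witness} we replace the forcing statement by any other first order condition on premice modelling $\ZF^-$, depending recursively on $\varphi$. The proof of Lemma \ref{lem:om-mouse} is unaffected. So if $\Pi^1_3$ is witnessed by mice in the new sense, then every $\Pi^1_3(x)$ subset of $\om$ is mouse-enumerable over $x$, for every real $x$. By Theorem \ref{tm:higher} with $n=1$, $M_1^\#(x)$ exists for every $x$. (In that case Fact \ref{fact:zhu} is just Fact \ref{fact:woodin}.)
\end{rem}

\section{Iterability at $\om_1$}\label{sec:omega_1}

In this section we use the version of Woodin's extender algebra with $\delta$ many generators. For the following form of his genericity theorem, see \cite{farah}.

\begin{fact}\label{fact:long_algebra}
Let $M$ be a countable $(\om,\om_1+1)$-iterable premouse with a Woodin cardinal $\delta$, and let $A\sub\om_1$. Then there is a countable nondropping iteration $i:M\to M'$ such that $A\cap i(\delta)$ is generic over $M'$ for a forcing which, in $M'$, has size $i(\delta)$ and is $i(\delta)$-cc.
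\end{fact}

\begin{proof}[Proof of Theorem \ref{tm:omega_1}]
We define reals $x_\alpha\sub\om$ by recursion, writing $\vec x\rest\alpha=\langle x_\beta\rangle_{\beta<\alpha}$. Let $x_0=\emptyset$, and let $x_{\alpha+1}$ be the theory of $M_1^\#(x_\alpha)$. If $\alpha$ is a limit ordinal which is countable in $L[\vec x\rest\alpha]$, let $x_\alpha$ be the least real of that model coding $\vec x\rest\alpha$. Stop at the least limit ordinal $\theta$ which is uncountable in $L[\vec x\rest\theta]$; so $\theta\leq\om_1$. Let
\[ A=\{\om\alpha+k\mid\alpha<\theta\text{ and }k\in x_\alpha\},\qquad W=L[A]=L[\vec x\rest\theta].\]
By the minimality of $\theta$, we have $\theta=\om_1^W$, $A\sub\theta$, and
\begin{equation}\label{eqn:reshaped}
\text{every }\xi<\theta\text{ is countable in }L[A\cap\xi].
\end{equation}
We show that $W$ is as required.

\begin{clm}\label{clm:closed}
For every real $y\in W$, we have $y^\#\in W$ and $M_1^\#(y)\in W$.
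\end{clm}
\begin{proof}
By condensation in $W$, $y\in L[\vec x\rest\alpha]$ for some $\alpha<\theta$. By induction on $\alpha$ we have $\vec x\rest\alpha\in L[x_\alpha]$. So $y\leq_T x_\alpha^\#\leq_T x_{\alpha+1}$. Now $M_1^\#(y)$ is obtained from $M_1^\#(x_{\alpha+1})$ by the usual background construction over $y$. So $M_1^\#(y)\in L[x_{\alpha+2}]\sub W$, and hence also $y^\#\in W$.
\end{proof}

\begin{clm}\label{clm:W_witnesses}
In $W$, every true $\Pi^1_3$ statement about a real has a fully iterable witness.
\end{clm}
\begin{proof}
Every nonempty $\Sigma^1_3(y)$ set has a member recursive in $M_1^\#(y)$; see \cite[\S7]{outline}. So by Claim \ref{clm:closed}, $W$ is $\Sigma^1_3$-correct. Let $y\in W$ with $W\sats\varphi(y)$, where $\varphi$ is $\Pi^1_3$. Then $\varphi(y)$ holds in $V$. By Lemmas \ref{lem:complete} and \ref{lem:om-mouse}, there is a $\varphi(y)$-prewitness $N\in W$ such that $P=\Jj(N)$ is a $1$-small $\om$-mouse which is fully iterable in $V$. Lemma \ref{lem:guided} places no restriction on the length of the tree. So for each $\Tt\in W$ following the strategy of $P$, the branch chosen belongs to $W$, and is the unique cofinal wellfounded branch. Therefore $P$ and $N$ are fully iterable in $W$.
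\end{proof}

By Claim \ref{clm:W_witnesses} and Theorem \ref{tm:global} applied in $W$, $M_1^\#(x)$ exists in $W$ for every real $x\in W$.

Work in $W$, and suppose that $M=M_1^\#(x)$ is $(\om,\om_1+1)$-iterable. Apply Fact \ref{fact:long_algebra} to $M$ and $A$, obtaining an iterate $M'$ with Woodin cardinal $\delta'<\theta$. Iterating the top extender of $M'$ out of the universe leaves behind $L[M'|\delta']$, which has the same subsets of $\delta'$ as $M'$. So $A\cap\delta'$ is generic over $L[M'|\delta']$ for a $\delta'$-cc forcing. Hence $\delta'$ is uncountable in $L[M'|\delta'][A\cap\delta']$, and so in $L[A\cap\delta']$. This contradicts (\ref{eqn:reshaped}), and completes the proof.
\end{proof}

\end{document}
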